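# The Łoś–Tarski theorem in the finite: monadic stability suffices, and no effective syntax exists in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every first-order sentence preserved under extensions of finite structures is equivalent to an existential sentence on each monadically stable class. Definable linear orders are therefore the only reason why the Łoś–Tarski theorem fails in the finite. This removes the uniform bottleneck bound from the theorems of Atserias–Dawar–Grohe and Eleftheriadis, and it gives a characterisation of monadic stability. We also prove that the theorem cannot be repaired on all finite graphs: no recursively enumerable set of first-order sentences defines exactly the extension-closed first-order properties.

## 1. Introduction

Structures are finite unless stated otherwise, and have a finite relational signature. Substructures are induced, and we count structures up to isomorphism.

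A first-order sentence φ is *preserved on* a class 𝒞 if A ⊨ φ implies B ⊨ φ whenever A ⊆ B are in 𝒞. It is *preserved in the finite* if it is preserved on the class of all finite structures. The class 𝒞 has the *extension preservation property* (EPP) if every sentence preserved on 𝒞 is equivalent on 𝒞 to an existential sentence.

A class is *monadically stable* [BS] if no formula η(x,y) linearly orders arbitrarily large sets in expansions of its members by unary predicates. A *transduction* of 𝒞 is a class obtained from members of 𝒞 by adding unary predicates, defining new relations by fixed formulas, and passing to substructures. Transductions preserve monadic stability. Classes with nowhere dense Gaifman graphs are monadically stable [AA, PT].

### Previous results

Tait [T] showed that the class of all finite structures fails EPP. Chen and Flum [CF] proved this for graphs, together with several undecidability results. Eleftheriadis [E] proved it for graphs of cliquewidth at most 4. All these examples encode long linear orders.

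Alechina and Gurevich [AG] proposed seeking new syntactic characterisations where the classical ones fail in the finite. Dawar and Sankaran [DS] showed that no level of the quantifier alternation hierarchy contains all extension-closed first-order properties.

On the positive side, Atserias, Dawar and Grohe [ADG] proved EPP for hereditary *almost wide* classes closed under amalgamation over bottlenecks. Eleftheriadis [E] proved the dense analogue, for hereditary *strongly flip-flat* classes closed under flip-sums. Lopez [L] reduced EPP to a local condition for hereditary classes closed under disjoint unions. Some closure assumption is needed, since planar graphs fail EPP [ADG].

In [ADG] and [E], the number of deletions or flips that makes many elements pairwise far apart must be independent of the distance. When it may depend on the distance, one obtains the nowhere dense [NO] and the monadically stable [DMST] hereditary graph classes, respectively. Extension preservation was left open even in the nowhere dense, or *quasi-wide*, case [DE, E].

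### New results

**Theorem 1.** *Let 𝒞 be monadically stable. Every sentence preserved in the finite is equivalent on 𝒞 to an existential sentence.*

In particular, a first-order definable hereditary class of finite graphs has only finitely many minimal forbidden induced subgraphs in any monadically stable class.

Theorem 1 needs no closure assumption. With closure assumptions as in [E] and [DE], we obtain EPP itself. Flip-sums and the amalgam A ⊕_S A are recalled in Section 2.

**Theorem 2.** *A hereditary monadically stable class 𝒞 has EPP in each of the following cases.*

*(a) 𝒞 consists of graphs, and for each r there is k with the following property. For each N, every sufficiently large G ∈ 𝒞 has a flip with at most k parts in which some N vertices are pairwise at distance greater than r, and whose flip-sum lies in 𝒞.*

*(b) For each r there is k with the following property. For each N, every sufficiently large A ∈ 𝒞 has a set S of at most k elements whose deletion from the Gaifman graph leaves N elements pairwise at distance greater than r, and A ⊕_S A ∈ 𝒞.*

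*(c) For some function g, 𝒞 is the class of all graphs having a vertex order whose weak r-colouring number is at most g(r) for every r.*

Part (a) is the main theorem of [E] with "strongly flip-flat" replaced by "flip-flat". Part (b) settles the quasi-wide case. The classes in (c) have bounded expansion, and every class of bounded expansion is contained in one of them [HK].

Monadic stability is the exact limit, in the following sense.

**Theorem 3.** *For a class 𝒞 the following are equivalent.*

1. *𝒞 is monadically stable.*
2. *Every transduction of 𝒞 is contained in a hereditary class with EPP.*
3. *On every transduction of 𝒞, every sentence preserved in the finite is equivalent to an existential sentence.*

Finally, the programme of [AG] has a negative answer for extension preservation.

**Theorem 4.** *There is no recursively enumerable set Σ of first-order sentences such that a sentence is preserved on finite graphs if and only if it is equivalent, on finite graphs, to a member of Σ.*

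### Method

The proofs in [ADG, E] compare two ways of producing a local pattern: carving it out of the structure, and adding a copy of it. We use the same two operations. Those proofs need a radius that depends on the number of local types, which in turn depends on the number of flips. This is circular when the number of flips depends on the radius.

We instead arrange the operations in levels, each of which hides all earlier levels from the sentence. We call the resulting monotone function a *cascade*. Section 3 shows that a fixed formula cannot define long cascades in a monadically stable class. Section 4 shows that large minimal models give long cascades, defined by a formula independent of the number of flips. Section 6, which proves Theorem 4, can be read separately.

## 2. Preliminaries

Fix a signature σ and a bound a ≥ 2 on its arities. A *minimal model* of φ is a model with no proper substructure satisfying φ. If 𝒞 is hereditary and φ is preserved on 𝒞, then φ is equivalent on 𝒞 to an existential sentence if and only if it has finitely many minimal models in 𝒞 (see [E]).

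Distances and balls B_r^H(u) refer to the Gaifman graph of H. Two sets or tuples are *apart* if they are disjoint and no edge joins them. "Type" means atomic type, including equalities.

**Locality.** Put ρ(φ) = 7^q, where q is the quantifier rank of φ. By Gaifman's theorem [Ga], φ is equivalent to a Boolean combination of *basic local sentences*. Such a sentence χ asserts that there are t_χ elements, its *witnesses*, which have pairwise disjoint r_χ-balls and satisfy a formula ψ_χ. Here r_χ ≤ ρ(φ), and the truth of ψ_χ(u) depends only on the structure induced on the r_χ-ball of u. The bound ρ(φ) is independent of the signature.

Every tuple witnessing an edge on a path of length at most ρ from u lies in B_ρ^H(u). Hence:

**(L)** For u ∈ Y ⊆ H and r ≤ ρ, the r-ball of u in H[Y] depends only on Y ∩ B_ρ^H(u).

**Presentations.** A *k-presentation* of A is a triple (H,S,I). Here H is a structure on the universe of A with at most k relations, each of arity at most a, and S ⊆ A has size at most k. We require:

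- **(P1)** I is a list of quantifier-free formulas without parameters that define the relations of A in H. We write A = I(H).
- **(P2)** Every relation of H is quantifier-free definable, with parameters from S, in the expansion of A by the unary relations of H.

Substituting I into φ gives a sentence φ^I of the same quantifier rank. For fixed k and φ there are only finitely many possibilities for φ^I, up to renaming and equivalence.

Let Ĥ be the disjoint union of H and a copy of H − S. The *double* of the presentation is I(Ĥ). It contains A as a substructure. There are two main examples.

- A *flip* of a graph G partitions its vertices and complements adjacency between some pairs of parts, possibly equal. Let H be the flipped graph, with the parts as unary relations. Let S = ∅, and let I undo the flip. The double is the *flip-sum* of [E].
- Given S ⊆ A, name each element of S by a unary relation. For each relation of A and each way of filling some, but not all, argument places with elements of S, record the tuples outside S that complete it. The Gaifman graph of the resulting H is that of A with S isolated. With the evident I, the double is the free amalgam A ⊕_S A of two copies of A over S. The number k is bounded in terms of |S|.

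**The structural input.** Following Przybyszewski and Toruńczyk [PT], an *S-flip* of A is a relational structure A′ on the same universe such that the relations of each of A and A′ are quantifier-free definable in the other with parameters from S.

Let Near^r_S(v) be the set of elements within distance r of v in every S-flip, omitting v itself if v ∈ S. Define srk_r(U/S) = 0 if U ⊆ S, and otherwise

$$\mathrm{srk}_r(U/S)=1+\min_{s\in A}\ \max_{v\in U}\ \mathrm{srk}_r\big(U\cap \mathrm{Near}^r_{S\cup\{s\}}(v)\,\big/\,S\cup\{s\}\big).$$

**Fact A** [PT, Theorem 19]. *If 𝒞 is monadically stable, then for each r there is ℓ such that:*

1. *srk_r(A/∅) ≤ ℓ for all A ∈ 𝒞;*
2. *for each N, every sufficiently large A ∈ 𝒞 has an S-flip with |S| ≤ ℓ in which some N elements are pairwise at distance greater than r.*

The graph versions are due to [G+] and [DMST]. We need S-flips in a bounded form.

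**Lemma 5.** *For each ℓ there is k with the following property. For any A and S ⊆ A with |S| ≤ ℓ, there is a family of at most k k-presentations of A such that, for every S-flip A′, some member H of the family satisfies dist_{A′} ≤ a · dist_H.*

*Proof.* Fix A′. For a nonempty set e ⊆ A∖S of size at most a, join two elements of e if they occur together in a tuple of a relation of A′[e ∪ S]. Call e *connected* if the resulting graph is connected. This depends only on the type of e over S in A.

Let H have a unary relation naming each element of S. For each type p over S of at most a distinct elements outside S, let H also have a relation consisting of the connected tuples that realise p. This relation is either empty or the set of all realisations of p. So (P2) holds, and both the number of relations and the number of possible H are bounded in terms of ℓ. Elements adjacent in H have distance less than a in A′.

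The components of e are its maximal connected subsets. Thus H[e] determines these components and their types over S. These determine A′[e ∪ S], and hence A[e ∪ S]. Consequently, tuples of length at most a with the same type in H have the same type in A. This gives (P1). ∎

## 3. Cascades

A *setting* of a finite set Z of *switches* is a map x: Z → {−,0,+}. Settings are ordered pointwise, with − < 0 < +. We write x[Y:=ε] for the result of giving all switches in Y the value ε.

Let f be a monotone map from settings to {0,1}, and let X, Y ⊆ Z be disjoint.

- X is *pivotal at x* if f is not constant on the settings that agree with x outside X.
- Y *shields* X if X is not pivotal at any setting that is nowhere zero on Y.

**Lemma 6.** *If Y shields X and X is pivotal at x, then f(x[Y:=+]) = 1 and f(x[Y:=−]) = 0.*

*Proof.* Choose y agreeing with x outside X such that f(y) = 1. Monotonicity gives f(y[Y:=+]) = 1, and shielding gives f(x[Y:=+]) = 1. The other case is symmetric. ∎

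A *cascade of length d* is a monotone f together with a partition of Z into *levels* Z_1,…,Z_d such that:

- **(C1)** Z_1 is pivotal at some setting;
- **(C2)** each Z_j shields Z_{<j} = Z_1 ∪ … ∪ Z_{j−1}.

All levels are necessarily nonempty. The basic example has singleton levels, with f(x) = 1 exactly when the last nonzero value is +. It is definable in a linear order. In general the levels can be arbitrarily large.

A *subcascade* is a cascade obtained by freezing some switches at fixed values and partitioning the remaining ones into levels. A set W is *D-thin* if no subcascade of length D has all its switches in W. This property passes to subsets of W and to subcascades of f.

**Lemma 7.** *Let W be D-thin for a cascade of length d.*

1. *If j + D ≤ d, then (Z_{j+1} ∪ … ∪ Z_{j+D})∖W shields Z_{≤j}.*
2. *If W′ is D′-thin, then W ∪ W′ is (DD′+1)-thin.*

*Proof.* (1) Call this set Y. Suppose Z_{≤j} is pivotal at a setting x that is nowhere zero on Y, and freeze Y at its values in x. In the resulting function, W_i = W ∩ Z_{j+i} shields all unfrozen switches of earlier levels, for 1 ≤ i ≤ D. By Lemma 6, W_1 is pivotal at x. Now freeze everything outside W_1 ∪ … ∪ W_D at its value in x. This gives a subcascade of length D inside W, a contradiction.

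(2) Suppose a subcascade inside W ∪ W′ has levels V_0,…,V_{DD′}. For 1 ≤ i ≤ D′ put

$$Y_i=(V_{(i-1)D+1}\cup\dots\cup V_{iD})\setminus W\ \subseteq\ W'.$$

By (1), Y_i shields V_0 ∪ Y_1 ∪ … ∪ Y_{i−1}. Take x at which V_0 is pivotal. By Lemma 6, Y_1 is pivotal at x. Freezing everything outside the Y_i at its value in x gives a subcascade of length D′ inside W′, a contradiction. ∎

Let Φ be a sentence over σ and some extra unary predicates, including P_+ and P_−. We say that Φ *defines f in A* if Z ⊆ A and A has a unary expansion with the following property: f(x) = 1 exactly when Φ holds after P_± is reinterpreted on Z as x^{−1}(±). If Φ defines a cascade, it also defines all its subcascades.

**Lemma 8.** *Let ρ = ρ(Φ). For all k and D there is d with the following property. If Φ defines a cascade of length d in A, and (H,S,I) is a k-presentation of A, then some subcascade of length D lies inside a ρ-ball of H.*

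*Proof.* Write Φ^I as a Boolean combination of at most m basic local sentences, with at most t witnesses in total. The bounds m and t depend only on Φ and k. Each setting gives a unary expansion of H in which we evaluate these sentences. The Gaifman graph does not depend on the setting.

Suppose every ρ-ball is D-thin. By Lemma 7(2), there is E depending only on D and t such that every union of at most t such balls is E-thin. Put d = 1 + (m+1)E.

Choose x° at which Z_1 is pivotal. Let 𝒳_j be the set of settings that agree with x° outside Z_{≤j}. Let μ(j) be the largest number of our basic local sentences satisfied by a member of 𝒳_j. The function μ is nondecreasing, with values in {0,…,m}. So μ(j) = μ(j+E) for some j with 1 ≤ j ≤ d − E.

Choose x ∈ 𝒳_j attaining μ(j). Then Z_{≤j} is pivotal at x. Choose witnesses for the basic local sentences true at x, and let W be the union of their ρ-balls. Put

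$$Y=(Z_{j+1}\cup\dots\cup Z_{j+E})\setminus W,\qquad x^{\pm}=x[Y:=\pm].$$

Lemmas 7(1) and 6 give f(x⁺) = 1 and f(x⁻) = 0.

However, x⁺ and x⁻ agree with x on W, so they satisfy every basic local sentence on our list that x satisfies. They lie in 𝒳_{j+E}, and μ(j+E) = μ(j), so they satisfy no others. Hence f(x⁺) = f(x⁻), a contradiction. ∎

**Theorem 9.** *If 𝒞 is monadically stable, then for each Φ there is d such that Φ defines no cascade of length d in any member of 𝒞.*

*Proof.* Let ρ = ρ(Φ) and r = 2aρ, and take ℓ from Fact A. By induction on i ≤ ℓ we find D_i > ℓ with the following property:

> If A ∈ 𝒞, |S| ≤ ℓ − i and srk_r(U/S) ≤ i, then Φ defines no cascade of length D_i in A with switches in U.

The case i = ℓ, U = A, S = ∅ proves the theorem.

If U ⊆ S, there is no room for more than ℓ levels. In particular, D_0 = ℓ + 1 works. So let i > 0 and U ⊄ S. Choose s attaining the minimum in the definition of the rank, and put S′ = S ∪ {s}.

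Suppose Φ defines a cascade of length D_i inside U. Apply Lemma 8 successively to the boundedly many presentations that Lemma 5 gives for S′. If D_i is chosen large enough, in terms of Φ, ℓ and D_{i−1}, we obtain a subcascade of length D_{i−1} whose switches are pairwise within distance 2ρ in each of these presentations. They are then pairwise within distance r in every S′-flip.

As D_{i−1} > ℓ, one of these switches, v, lies outside S′. The whole subcascade lies in U ∩ Near^r_{S′}(v), which has rank at most i − 1 over S′. This contradicts the induction hypothesis. ∎

## 4. Large minimal models give long cascades

Fix a σ-sentence φ, and from now on put ρ = ρ(φ). Let (H,S,I) be a presentation of A. Distances and apartness refer to H. Two tuples are *twins* if they have the same type in H. We use the following observation repeatedly:

**(★)** If b̄ and c̄ are apart, their types in H determine the type of b̄c̄ in H, and hence in A.

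A *switchboard* consists of sets T, U_1,…,U_{2a−1}, Z ⊆ A and, for each z ∈ Z, a subset K_z of L_z = B_ρ^H(z). Writing L = ⋃L_z and K = ⋃K_z, we require:

- **(B1)** the sets T, U_i and L_z are pairwise at distance greater than 2;
- **(B2)** S ⊆ T, and every tuple of length at most a has a twin in T;
- **(B3)** every tuple from L of length at most a has a twin in each U_i.

Primes denote copies in Ĥ. Given a setting x of Z, define H_x ⊆ Ĥ by starting from H and doing the following for each z:

- if x(z) = −, delete L_z∖K_z;
- if x(z) = +, add the copy K_z′.

Put A_x = I(H_x), and let f(x) be the truth value of φ in A_x. Each A_x is a substructure of the double, and x ≤ y implies A_x ⊆ A_y.

**Lemma 10.** *There is a sentence Φ, depending only on φ and σ, that defines f in A for every switchboard in every k-presentation, whatever k is.*

*Proof.* We use unary predicates for T, the U_i, L, K and P_± = x^{−1}(±). Write b̄ ≈ c̄ if these tuples have the same type over T in A. For tuples of length at most a, this relation is definable by fixed formulas. By (★), twins that are apart from T are ≈-equivalent.

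*Claim. If b̄ ≈ c̄, and both are apart from T and from d̄, then b̄d̄ and c̄d̄ have the same type in A.*

An atomic formula mentions at most a entries of d̄, so we may assume |d̄| ≤ a. Let ē be a twin of d̄ in T. By (★) and b̄ ≈ c̄, the tuples b̄d̄, b̄ē, c̄ē, c̄d̄ all have the same type in A. This proves the claim.

*Defining the sets L_z.* Call a set e ⊆ L with 2 ≤ |e| ≤ a *split* if it can be enumerated as b̄c̄, with both parts nonempty, so that b̄c̄ ≈ b̄₁c̄₁ for some b̄₁ in U_1 and c̄₁ in U_2. This is a first-order condition.

If e meets two different sets L_z, then it divides into two parts that are apart. Taking their twins in U_1 and U_2 shows that e is split.

If e is the set of entries of a tuple in a relation of H, then e is not split. For suppose b̄c̄ ≈ b̄₁c̄₁ as above. Take twins b̄₂ in U_1 and c̄₂ in U_2 of b̄ and c̄. Then b̄₁ ≈ b̄₂ and c̄₁ ≈ c̄₂. Apply the claim twice, including an enumeration of T in d̄, to get

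$$\bar b\bar c\ \approx\ \bar b_1\bar c_1\ \approx\ \bar b_2\bar c_1\ \approx\ \bar b_2\bar c_2.$$

Corresponding entries of the first and last tuples satisfy the same unary relations of H. By (P2) and S ⊆ T, these tuples are twins. This is impossible, since b̄₂ and c̄₂ are apart.

Join two elements of L if they lie in a set of size at most a that is not split. This definable graph contains the Gaifman graph of H[L] and has no edges between different sets L_z. So L_z is exactly the ρ-ball of z in this graph. The sets of deleted and of copied elements are therefore definable from P_± and K.

*Defining the relations of the double.* Let b̄ be a nonempty tuple from K and d̄ a tuple from A, with |b̄| + |d̄| ≤ a. Let α be atomic. Say that i *votes yes* if some c̄ in U_i satisfies c̄ ≈ b̄ and A ⊨ α(c̄,d̄).

Suppose U_i is apart from d̄. For a twin c̄ of b̄ in U_i, the truth value of α(c̄,d̄) in A equals that of α(b̄′,d̄) in the double. By the claim, every c̄ ≈ b̄ in U_i gives the same value. So i votes correctly.

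By (B1), d̄ is apart from all but at most a − 1 of the 2a − 1 sets U_i. Hence α(b̄′,d̄) holds in the double if and only if at least a indices vote yes.

We have interpreted A_x in two copies of the unary expansion of A, by formulas depending only on σ and ρ. Translating φ through this interpretation gives Φ. ∎

**Proposition 11.** *Let 𝒞 be monadically stable and φ a sentence. There is r such that for each k there is N with the following property. Suppose that A ∈ 𝒞 has a k-presentation with N elements pairwise at distance greater than r, and that φ is preserved on the substructures of its double. Then A is not a minimal model of φ.*

*Proof.* Take Φ from Lemma 10 and then d from Theorem 9. Put R = 2ρd and r = 2R + 4. None of these depends on k. Suppose A is a minimal model with such a presentation (H,S,I). We build a switchboard whose function f is a cascade of length d, which is a contradiction.

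Write φ^I as a Boolean combination of a set Ξ of at most m basic local sentences, each with at most t witnesses. Here m and t depend only on φ and k. Say that χ ∈ Ξ is *available at u* if H[Y] ⊨ ψ_χ(u) for some Y with u ∈ Y ⊆ B_ρ^H(u).

Choose T satisfying (B2), of size bounded in terms of k. Among the N given elements, discard those within distance R + 2 of T. There are at most |T| of them. If N is large enough, the pigeonhole principle leaves a(2a−1) + 1 + dmt elements v, called *anchors*, such that:

- all the balls B_R^H(v) realise the same types in H of tuples of length at most a;
- for each j ≤ d, the set Ξ_j of sentences available at some element within distance 2ρ(j−1) of v is the same for every anchor v.

We use each anchor at most once, as follows.

- Each U_i is the union of the R-balls of a anchors.
- Z_1 consists of one anchor z, with K_z = ∅.
- For 2 ≤ j ≤ d and χ ∈ Ξ_j, take t anchors. Within distance 2ρ(j−1) of each, choose z at which χ is available. Let K_z be a set Y witnessing this, and put z into Z_j.

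Each L_z lies in the R-ball of its anchor, so (B1) holds. For (B3), divide a tuple from L according to the anchor balls it meets. Choose twins of its pieces in different balls of U_i, and apply (★).

The function f is monotone by the preservation hypothesis. The zero setting gives A, which satisfies φ. Changing Z_1 to − gives a proper substructure of A, which does not. So (C1) holds.

For (C2), let j ≥ 2, and let x and y differ only on Z_{<j} and be nowhere zero on Z_j. We show that H_x and H_y agree on every χ ∈ Ξ.

*Case 1: χ ∈ Ξ_j.* Each of the t switches z ∈ Z_j chosen for χ supplies a witness, by (L). The witness is z if the switch has value −, and z′ if it has value +. Its r_χ-ball lies in K_z or K_z′, so these balls are pairwise disjoint. Thus χ holds in both structures.

*Case 2: χ ∉ Ξ_j.* Suppose H_x ⊨ ψ_χ(u). Let u₀ ∈ H be u itself, or the element of which u is the copy. By (L), χ is available at u₀.

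Suppose the ρ-ball of u in Ĥ met L_z ∪ L_z′ for some z ∈ Z_{<j}. Then u₀ would be within distance 2ρ of z, and hence within distance 2ρ + 2ρ(j−2) = 2ρ(j−1) of an anchor. This would give χ ∈ Ξ_j.

So H_x and H_y have the same intersection with this ball. By (L), u has the same r_χ-ball in both. Any witnesses for χ in H_x are therefore witnesses in H_y, and conversely by symmetry.

Thus f(x) = f(y), which proves (C2). ∎

## 5. Proofs of Theorems 1–3

**Proof of Theorem 1.** The hereditary closure of 𝒞 is a transduction of 𝒞, so we may assume that 𝒞 is hereditary. Take r from Proposition 11. Apply Fact A(2) with radius ar, and then Lemma 5. This gives k such that, for every N, all sufficiently large members of 𝒞 have a k-presentation with N elements pairwise at distance greater than r. Proposition 11 now bounds the size of the minimal models in 𝒞. ∎

**Remark.** If φ is preserved on the finite models of a universal sentence ν, then φ ∨ ¬ν is preserved in the finite. Taking for ν the axioms of graphs gives the statement about forbidden induced subgraphs in the introduction.

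**Proof of Theorem 2.** Parts (a) and (b) follow from Proposition 11 and the two examples of presentations in Section 2. In both cases the double and all its substructures lie in 𝒞.

For (c), let W_r(v) be the set of vertices u such that some path of length at most r from v to u has u as its least vertex. The condition on the order is |W_r(v)| ≤ g(r) for all r and v.

First, 𝒞 is closed under amalgamation over an initial segment S of such an order. Order G ⊕_S G by listing S, then one copy of G − S, then the other. Let u ∈ W_r(v) in the amalgam. If u ∉ S, the witnessing path avoids S and stays in one copy. If u ∈ S, the path projects to a walk in G on which u is still least. So projection to G maps W_r(v) injectively into the corresponding set in G.

Next, fix r and any function N. We claim that every sufficiently large G ∈ 𝒞, with such an order, has an initial segment S for which G − S contains N(|S|) vertices pairwise at distance greater than r. With Proposition 11, this proves (c).

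Otherwise take arbitrarily large counterexamples, with vertices numbered 1, 2, … in order. Pass to a subsequence along which each W_r(i) ⊆ {1,…,i} is eventually constant. The limit sets have size at most g(r), so infinitely many of them form a sunflower. Let S be a finite initial segment containing its kernel, and choose N(|S|) of its indices outside S. In a late enough graph these vertices are pairwise at distance greater than r in G − S, because the least vertex of a path of length at most r between two of them lies in the kernel. This is a contradiction. ∎

For Theorem 3 we need one further known result.

**Fact B.** *If 𝒞 is hereditary and monadically stable, and all finite substructures of an infinite structure M lie in 𝒞, then no formula linearly orders an infinite set in a unary expansion of M.*

Indeed, instability is always witnessed by a formula in two single variables with parameters [S], so Th(𝒞) is stable. By [BL, Theorem 1.1], its universal part is monadically stable, and M is a model of that universal part.

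**Proof of Theorem 3.** (1)⇒(2). It suffices to place every hereditary monadically stable 𝒞 inside a hereditary class with EPP.

Let 𝒞_n consist of the finite structures whose substructures of size at most n all lie in 𝒞. This class is defined by a universal sentence. Enumerate all sentences as φ_n, for n ≥ a. If φ_n is not preserved on 𝒞_n, choose B_n ∈ 𝒞_n on whose substructures it is not preserved. Let 𝒟 consist of 𝒞 and all substructures of the chosen B_n.

For each n, all but finitely many members of 𝒟 lie in 𝒞_n. If a formula ordered arbitrarily large sets in unary expansions of members of 𝒟, an ultraproduct of these expansions would contradict Fact B. So 𝒟 is monadically stable.

Suppose φ_n is preserved on 𝒟. By construction it is preserved on 𝒞_n. By Theorem 1 and the Remark, it has finitely many minimal models in 𝒟 ∩ 𝒞_n, and hence finitely many in 𝒟. Thus 𝒟 has EPP.

(2)⇒(3) is immediate.

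(3)⇒(1). Suppose 𝒞 is not monadically stable. Then the structures ([n], <, succ, min, max), together with their substructures, form a transduction of 𝒞. Tait's sentence is preserved in the finite and has every ([n], <, succ, min, max) as a minimal model (see [CF, Section 3]). So (3) fails. ∎

## 6. There is no effective syntax

We construct two families of structures with decidable theories. They can be separated by a sentence preserved in the finite exactly when a given tiling problem has no solution.

A *tiling system* consists of a finite set Ω with |Ω| ≥ 2 and, for e ∈ {1,2}, sets Next_e ⊆ Ω² and First_e, Last_e ⊆ Ω. A *tiling* of a rectangle Q = [n₁]×[n₂] is a map g: Q → Ω such that:

- consecutive points in direction e receive a pair in Next_e;
- points with e-th coordinate 1 receive a tile in First_e;
- points with e-th coordinate n_e receive a tile in Last_e.

Whether a system tiles some rectangle is undecidable, by the standard encoding of Turing machine runs (see [GR]). So the systems that tile no rectangle are not recursively enumerable.

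### The two families

A *cell* is a pair (p₁,p₂) ∈ Q². It has four coordinates c = (i,e), where (i,e) refers to the e-th coordinate of p_i. Our signature has binary relations ≤_c and S_c, unary relations min_c and max_c, and binary relations Key_{i,t} for i ∈ {1,2} and t ∈ Ω.

The structure A_Q has the cells as its elements. The preorder ≤_c compares coordinate c. The relation S_c increases that coordinate by one and leaves the others unchanged. The relations min_c and max_c mark its extreme values. All Key relations are empty.

The structure B_Q has elements x = (p₁,t₁,p₂,t₂) ∈ (Q×Ω)², with cell (p₁,p₂). The preorders compare cells. For c = (i,e):

- S_c(x,y) holds if it holds of their cells and (t_i(x), t_i(y)) ∈ Next_e;
- min_c(x) holds if it holds of the cell and t_i(x) ∈ First_e;
- max_c(x) holds if it holds of the cell and t_i(x) ∈ Last_e.

Finally,

$$\mathrm{Key}_{i,t}(x,y)\iff p_i(x)=p_i(y),\quad t_i(x)\ne t_i(y),\quad t_{3-i}(y)=t.$$

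If g tiles Q, then (p₁,p₂) ↦ (p₁, g(p₁), p₂, g(p₂)) embeds A_Q into B_Q. The Key relations vanish on such a copy, so the tiles are invisible there. In contrast, any two elements of one cell together reveal the tiles on an entire rectangle. The next lemma combines this with the rigidity idea in Tait's example.

**Lemma 12.** *If no rectangle can be tiled, then some sentence θ, preserved under substructures of finite structures, is true in every B_Q and false in every A_Q.*

*Proof.* Consider the following two universal conditions.

**(U1)** Each ≤_c is a linear preorder; write ∼_c for its equivalence relation. Elements in min_c lie in its first class, and elements in max_c lie in its last class. If S_c(x,y), then the ∼_c-class of y immediately follows that of x, and x, y are equivalent in the other three preorders.

**(U2)** If x ≠ x′ are equivalent in all four preorders, then for some i ∈ {1,2} the following hold on the *slice* Y = {y : y ∼_{(i,1)} x and y ∼_{(i,2)} x}.

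- Each y ∈ Y has exactly one t, denoted g(y), such that Key_{i,t}(x,y) ∨ Key_{i,t}(x′,y).
- For c = (3−i,e) and y, y′ ∈ Y: if S_c(y,y′) then (g(y), g(y′)) ∈ Next_e; if min_c(y) then g(y) ∈ First_e; and if max_c(y) then g(y) ∈ Last_e.

Call a nonempty structure *full* if no two distinct elements are equivalent in all four preorders and, for each c, every element outside max_c has an S_c-successor and every element outside min_c has an S_c-predecessor. Let θ say that (U1) and (U2) hold and that the structure is not full. In particular, θ holds in the empty structure.

Every A_Q is full. No B_Q is full, since |Ω| ≥ 2, and B_Q satisfies (U1). For (U2), two distinct elements x, x′ of one cell differ in some t_i. Every y in the corresponding slice differs in t_i from at least one of them. So g(y) = t_{3−i}(y), and (U2) follows.

It remains to show that a finite model D of θ has no full substructure D′. Suppose it has one. By (U1) and fullness, we can move within D′ by one class in any coordinate, in either direction, until we reach an extreme class. Hence, ignoring the Key relations, D′ is a four-dimensional box with its natural relations.

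For each c, D′ contains an S_c-path from min_c to max_c. By (U1) in D, this path meets every ∼_c-class of D. Since D is not full, there is x′ ∈ D∖D′. Some x ∈ D′ is then equivalent to x′ in all four preorders. The slice given by (U2) meets D′ in a rectangle, and g tiles it. This is a contradiction. ∎

### Passing to graphs

We use an encoding with an existential decoding, an idea also used in [CF]. List the relations as R_1,…,R_m, treating unary relations as subsets of the diagonal.

For a structure D, the graph G(D) has vertices x⁰,…,x^{2m} for each x ∈ D. Join x⁰ to each of x¹,…,x^{2m}, and join x^{2j−1} to y^{2j} when R_j(x,y) holds. The graph so far is 3-colourable, so all its neighbourhoods are bipartite. Now, for each x^h, add a new cycle of length 2h + 5 and join all its vertices to x^h. An embedding D → D′ induces an embedding G(D) → G(D′).

Let κ_h(v) be the existential formula saying that the neighbourhood of v contains an induced cycle of length 2h + 5. The new cycle vertices have degree 3, so in G(D) this formula holds exactly at the vertices x^h.

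For an arbitrary graph G, define a possibly empty structure Θ(G). Its elements are the tuples (v⁰,…,v^{2m}) such that κ_h(v^h) holds for all h and v⁰ is adjacent to all the other entries. Put R_j(v̄,w̄) when v^{2j−1} is adjacent to w^{2j}. Then Θ(G(D)) ≅ D. Moreover, G ⊆ G′ implies Θ(G) ⊆ Θ(G′), because the universe is defined existentially and the relations are quantifier-free.

**Proof of Theorem 4.** Suppose Σ exists. We claim that a tiling system tiles no rectangle if and only if

**(∗)** some ψ ∈ Σ is true in every G(A_Q) and false in every G(B_Q).

If Q can be tiled, then G(A_Q) embeds into G(B_Q). All members of Σ are preserved on finite graphs, so (∗) fails.

If no rectangle can be tiled, take θ from Lemma 12. The first-order sentence expressing "Θ(G) does not satisfy θ" is preserved on finite graphs. It is true in every G(A_Q) and false in every G(B_Q). An equivalent member of Σ witnesses (∗).

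The graphs G(A_Q) and G(B_Q) are first-order interpretable in (ℕ,<) with parameters n₁, n₂, by interpretations computable from the tiling system. Indeed, a vertex consists of four bounded integers and a label from a fixed finite set, and adjacency uses only the labels, order and successor. The theory of (ℕ,<) is decidable. So, given ψ and the tiling system, we can decide whether ψ witnesses (∗).

Enumerating Σ therefore enumerates the tiling systems that tile no rectangle. This is impossible. ∎
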